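\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem*{thmU}{Theorem U}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propM}{Proposition M}
\newtheorem{lemma}{Lemma}

\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\widehat T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F_+}
\newcommand{\ml}{\mathfrak m_\gamma}
\newcommand{\w}{\mathfrak w_\gamma}
\newcommand{\kk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\par\smallskip\noindent\P#1\ \ \emph{#2}\ }

\begin{document}

\title[Tied down occupation times via moments]{Tied down occupation time processes of infinite ergodic transformations via moments}
\author{Claude}
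\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Aaronson--Sera functional limit theorem for tied down occupation times. Kac's moment formula and the positivity of the transfer operator reduce each of its three statements to the case of a constant test function, with no Markov assumption. For Gibbs-Markov sets, that case is obtained by Fourier inversion of high powers of the renewal resolvent. No local limit theorem is used.
\end{abstract}
\subjclass[2020]{37A40, 60F17, 60K05}
\keywords{infinite ergodic theory, pointwise dual ergodic, tied down Mittag-Leffler process, method of moments, rational weak mixing}
\maketitle

\section*{\S0 Introduction}

\subsection*{Overview}
Consider an orbit of a pointwise dual ergodic transformation, conditioned on its position at time $n$. Aaronson and Sera showed in \cite[Theorem U]{AS2} that its normalized occupation time process converges to a tied down Mittag-Leffler process. Depending on the hypotheses, the convergence is Ces\`aro, strong Ces\`aro or uniform.

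Their proof of the first statement starts from the functional Darling-Kac theorem (\cite{Bin,OS}). The other two use a functional stable limit theorem, the continuity of waiting time functionals, and a uniform Garsia-Lamperti lemma which rests on aperiodic and periodic local limit theorems. The limits are identified by a detour through renewal shifts.

Here we prove the whole theorem without these tools. The moments of the conditioned process are sums of products of transfer operators. Since the operators are positive, whatever asymptotics are known for one factor pass to the products. This also shows that the strong Ces\`aro statement is equivalent to conditional rational weak mixing, which we then prove directly for Gibbs-Markov sets.

Moments are the classical approach to unconditioned occupation times (\cite{DK,Bin}, \cite[Chapter 3]{IET}, \cite{AZ,OS}). For a computation of this kind for tied down renewal processes, see \cite[\S4.2]{God}.

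\subsection*{Tied down Mittag-Leffler processes}
Fix $\g\in(0,1)$. Let $D$ be the space of non-decreasing, right continuous functions $[0,1]\to[0,\infty)$ with Skorokhod's $J_1$ metric, which is dominated by the uniform metric. Write $C_B(D)$ for its bounded, continuous, real functions.

Let $\eta$ be the $\g$-stable subordinator and let $\ml(t):=\inf\{r:\eta(r)>t\}$ be its inverse, scaled so that $\E(\ml(t))=t^\g$. The \emph{tied down Mittag-Leffler process} is
$$\w(t):=G^{-\g}\ml(Gt)\quad(0\le t\le1),\qquad G:=\inf\{s:\ml(s)=\ml(1)\}.$$
Almost surely $\w$ is continuous and $W:=\w(1)>0$.

\subsection*{Pointwise dual ergodic transformations}
Let $T$ preserve the $\sigma$-finite Borel measure $m$ on the Polish space $X$, and let $\T$ be its transfer operator: $m(\T F\cdot H)=m(F\cdot H\circ T)$, where $m(F):=\int F\,dm$. Put
$$\F:=\{A:0<m(A)<\infty\},\qquad L^1_+:=\{f\in L^1(m):f\ge0,\ m(f)>0\}.$$
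\emph{Throughout, $T$ is conservative, ergodic and pointwise dual ergodic with $\g$-regularly varying return sequence $a(n)$}, that is
\begin{equation}\tag{\texttt{PDE}}\label{PDE}
V_nF:=\frac1{a(n)}\sum_{k=0}^n\T^kF\longrightarrow m(F)\quad\text{a.e.}\quad\forall\ F\in L^1(m).
\end{equation}
Set $a(y):=a(\lceil y\rceil)$ for $y>0$, $u(n):=\g a(n)/n$ and $u(0):=0$. Then $u(n+1)\sim u(n)$ and $\sum_{k\le n}u(k)\sim a(n)$. The \emph{occupation time process} of $f\in L^1_+$ is
$$\Psi_{n,f}(t):=\frac{S_{\lfloor nt\rfloor}(f)}{a(n)}\quad(0\le t\le 1),\qquad S_n(f):=\sum_{j=0}^{n-1}f\circ T^j.$$
All we need about the hereditary ring $R(T)$ of \cite[\S1]{AS2} is its defining property:
\begin{equation}\tag{\texttt{RE}}\label{RE}
\int_BV_n1_A\,dm\longrightarrow m(A)m(B)\quad\forall\ A,B\in R(T).
\end{equation}
We call $T$ \emph{weakly mixing} if every $H\in L^\infty(m)$ with $H\circ T=zH$, $|z|=1$, is constant.

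\subsection*{Conventions}
By disintegration, we fix probabilities $\pi_{n,x}$ with $\T^nF(x)=\int F\,d\pi_{n,x}$. Uniform convergence is understood off a null set. The letters $C,c$ denote positive constants which may change from line to line.

We use freely the uniform convergence theorem and Potter's bounds for regularly varying functions (\cite[\S1.5]{BGT}). By \emph{Slutsky's lemma} we mean that a limit in distribution is unaffected by perturbations tending to $0$ in probability (\cite[Theorem 3.1]{Bil}).

\section*{\S1 Results}

\subsection*{Moments of $\w$}
For $p\ge0$ and $s=(s_0,\dots,s_p)\in[0,\infty)^{p+1}$ write $|s|:=s_0+\dots+s_p$. Define measures $\mu$ on $[0,\infty)$ and $\lambda_p$ on the simplex $\Sigma_p:=\{s:|s|=1\}$ by
$$d\mu(y):=\g y^{\g-1}dy,\qquad d\lambda_p(s):=\g^p(s_0\cdots s_p)^{\g-1}ds_1\cdots ds_p,$$
where $\lambda_0$ is a unit mass.

For $\bt\in[0,1]^p$ and $\xi\in D$, let $M_\bt(\xi):=\xi(t_1)\cdots\xi(t_p)$. For $s\in\Sigma_p$, let $N_\bt(s)$ be the number of points of the box $\prod_i[0,t_i]$ whose non-decreasing rearrangement is
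$$(s_0,\ s_0+s_1,\ \dots,\ s_0+\dots+s_{p-1}).$$
Thus $N_\bt\le p!$, and $N_\bt$ is locally constant off finitely many hyperplanes. When $p=0$, $M_\bt=N_\bt=1$.

\begin{propM}
$\E(M_\bt(\w))=\lambda_p(N_\bt)$ for all $p\ge0$ and $\bt\in[0,1]^p$. In particular
\begin{equation}\label{W}
\E(W^p)=\frac{p!\,\Gamma(1+\g)^{p+1}}{\g\,\Gamma((p+1)\g)},\qquad\text{whence}\quad\E(e^W)<\infty.
\end{equation}
\end{propM}

This is a standard computation of excursion theory, included for completeness.

\subsection*{Gibbs-Markov sets}
For $\Om\in\F$, let $\vp$ be the first return time to $\Om$, let $\tau:=T^\vp$ be the induced map, and let $P$ be the transfer operator of $(\Om,m|_\Om,\tau)$. Given a countable partition $\alpha$ of $\Om$, the \emph{cylinders} are the atoms of $\alpha_k:=\bigvee_{j<k}\tau^{-j}\alpha$ $(k\ge1)$. Let $\sigma(x,y)$ be the least $k$ for which $\alpha_k$ separates $x$ from $y$.

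Following \cite{AS2}, $\Om$ is a \emph{Gibbs-Markov set} if, for some $\alpha$, $\vp$ is $\alpha$-measurable and $\tau$ is a mixing Gibbs-Markov map in the sense of \cite{AD}. The Gibbs-Markov property means that
\begin{itemize}
\item $\alpha$ generates, $\tau$ maps each $b\in\alpha$ invertibly and nonsingularly onto a union of atoms of $\alpha$, and $\inf_{b\in\alpha}m(\tau b)>0$;
\item for some $\theta\in(0,1)$, the Jacobians $J_b:=P^k1_b$ of the inverse branches satisfy
$$|J_b(x)/J_b(y)-1|\le C\theta^{\sigma(x,y)}\qquad(k\ge1,\ b\in\alpha_k,\ x,y\in\tau^kb).$$
\end{itemize}
Since $m(J_b)=m(b)$ and $J_b$ vanishes off the $\alpha$-measurable set $\tau^kb$, it follows that
\begin{equation}\label{dist}
J_b(x)\le Cm(b),\qquad|J_b(x)-J_b(y)|\le Cm(b)\theta^{\sigma(x,y)}\qquad(x,y\in\Om).
\end{equation}

\subsection*{Tied down functional limits}
The theorem to be proved is the following.

\begin{thmU}[Aaronson and Sera \cite{AS2}]
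Let $g\in C_B(D)$ and $f\in L^1_+$.

\noindent$\bullet$ For all $A,B\in R(T)$,
\begin{equation}\tag{U1}\label{U1}
\frac1{a(n)}\sum_{k=1}^n\int_Ag(\Psi_{k,f})\,1_B\circ T^k\,dm\longrightarrow m(A)m(B)\E(g(m(f)\w)).
\end{equation}
$\bullet$ If $T$ is weakly mixing and has a Gibbs-Markov set $\Om$, then for all $A\in\F$,
\begin{equation}\tag{U2}\label{U2}
\frac1{a(n)}\sum_{k=1}^n\big|\T^k(1_Ag(\Psi_{k,f}))-u(k)m(A)\E(g(m(f)\w))\big|\longrightarrow0\quad\text{a.e.}
\end{equation}
$\bullet$ If, moreover, every cylinder $A$ satisfies
\begin{equation}\tag{\texttt{OSRT}}\label{OSRT}
\tfrac1{u(n)}\T^n1_A\longrightarrow m(A)\quad\text{uniformly on }\Om,
\end{equation}
then every cylinder $A$ satisfies
\begin{equation}\tag{U3}\label{U3}
\tfrac1{u(n)}\T^n(1_Ag(\Psi_{n,1_\Om}))\longrightarrow m(A)\E(g(m(\Om)\w))\quad\text{uniformly on }\Om.
\end{equation}
\end{thmU}

In \cite{AS2}, \eqref{U3} is written for the normalization $m(\Om)=1$.

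The case $g\equiv1$ of \eqref{U2} is \emph{conditional rational weak mixing} (\cite{AN,AT}):
\begin{equation}\tag{\texttt{CRWM}}\label{CRWM}
\frac1{a(n)}\sum_{k=1}^n|\T^k1_A-u(k)m(A)|\longrightarrow0\quad\text{a.e.}\quad\forall\ A\in\F.
\end{equation}
We deduce Theorem U from two results, the first of which involves no Markov structure.

\begin{thmA}
Let $g\in C_B(D)$, $f\in L^1_+$ and $A\in\F$.
\begin{enumerate}
\item[(i)] $\frac1{a(n)}\sum_{k=1}^n\T^k(1_Ag(\Psi_{k,f}))\to m(A)\E(g(m(f)\w))$ a.e.
\item[(ii)] If $T$ satisfies \eqref{CRWM}, then \eqref{U2} holds.
\item[(iii)] If $A\subset\Om\in\F$ and both of the sets $A$, $\Om$ satisfy \eqref{OSRT}, then \eqref{U3} holds.
\end{enumerate}
\end{thmA}

\begin{thmB}
If $T$ is weakly mixing and has a Gibbs-Markov set, then $T$ satisfies \eqref{CRWM}.
\end{thmB}

\subsection*{Remarks}
(i) Theorem B is contained in \cite[Theorems A and B]{AS1}; see also \cite[\S9]{RWM}, \cite[Proposition 3.1]{AN} and \cite[Theorem 2.3]{MT}. We keep the idea of Garsia and Lamperti \cite{GL} that a lower bound for $\T^n/u(n)$ together with Ces\`aro convergence gives strong Ces\`aro convergence. In \cite{GL,RWM,AN,AS1} the lower bound is obtained by summing a local limit theorem.

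(ii) For $\g>\frac12$, renewal theorems are proved in \cite{GL,MT} by Fourier inversion of the renewal resolvent. We invert its high powers instead. For these, dominated convergence applies for every $\g$, and the outcome is the high moments of the occupation time, which suffice for the lower bound. Periodic return times need no separate treatment.

\subsection*{Outline of Proofs}
In \S2 we prove Proposition M and two elementary lemmas. In \S3 we prove Theorem A, and then Theorem U given Theorem B. Theorem B is proved in \S4.

\section*{\S2 Tied down Mittag-Leffler moments}

\begin{proof}[Proof of Proposition M]
For $r>0$ let $H_r:=\prod_{i=1}^p\eta(r-)^{-\g}\ml(t_i\eta(r-))$. Here $\ml(t_i\eta(r-))$ is the Lebesgue measure of $\{r'<r:\eta(r')\le t_i\eta(r-)\}$. So $H$ is adapted and left continuous, and ordering the variables of integration gives
$$H_r=\int_{0<r_1<\dots<r_p<r}|s|^{-p\g}N_\bt(s/|s|)\,dr_1\cdots dr_p,$$
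where $s=(\eta(r_1),\eta(r_2)-\eta(r_1),\dots,\eta(r-)-\eta(r_p))$ and $|s|=\eta(r-)$.

Almost surely $\eta$ jumps across the level $1$ (\cite[\S III.2]{Ber}): there is a unique $r$ with $\eta(r-)<1<\eta(r)$. For this $r$ we have $\eta(r-)=G$ and $H_r=M_\bt(\w)$. Let $\Lambda$ be the L\'evy measure of $\eta$ and $\kappa(y):=1_{[y<1]}\Lambda((1-y,\infty))$. By the compensation formula for the jumps of $\eta$ (\cite[\S O.5]{Ber}),
$$\E(M_\bt(\w))=\E\Big(\sum_{r>0}H_r1_{[\eta(r-)<1<\eta(r)]}\Big)=\int_0^\infty\E\big(H_r\,\kappa(\eta(r-))\big)\,dr.$$
The increments of $\eta$ are independent and stationary, and $\int_0^\infty\mathbb P(\eta(r)\in\cdot)\,dr=\mu$ because $\E(\ml(t))=t^\g$. Hence the right side equals
$$\int\kappa(|s|)\,|s|^{-p\g}N_\bt(s/|s|)\,d\mu^{\otimes(p+1)}(s)=\mu(\kappa)\,\lambda_p(N_\bt),$$
as one sees in the coordinates $(|s|,s/|s|)$. The case $p=0$ shows that $\mu(\kappa)=1$.

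For $\bt=(1,\dots,1)$ we have $N_\bt=p!$ a.e., and Dirichlet's integral gives \eqref{W}.
\end{proof}

\begin{lemma}[method of moments]\label{mom}
If $\nu_n$ are finite measures on $D$ and $\nu_n(M_\bt)\to\lambda_p(N_\bt)$ for all $p\ge0$ and $\bt\in[0,1]^p$, then $\nu_n(g)\to\E(g(\w))$ for all $g\in C_B(D)$.
\end{lemma}

\begin{proof}
By the case $p=0$ we may assume that the $\nu_n$ are probabilities. Since $\E(e^W)<\infty$, the finite dimensional distributions of $\w$ are determined by their moments, so those of $\nu_n$ converge to them.

Any $\xi\in D$ is uniformly within $\max_{i\le N}(\xi(\frac iN)-\xi(\frac{i-1}N))$ of its linear interpolation at the points $\frac iN$. As $n\to\infty$, the interpolation and this error bound converge in distribution to those of $\w$. For $\w$, the bound tends to $0$ as $N\to\infty$ by continuity. The lemma follows (\cite[Theorem 3.2]{Bil}).
\end{proof}

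From now on $\kk=(k_0,\dots,k_p)$ denotes a vector of non-negative integers, and for a sequence $v$ we write $v(\kk):=v(k_0)\cdots v(k_p)$.

\begin{lemma}[Riemann sums]\label{riem}
If $v\ge0$ and $v(n)\sim u(n)$, then
$$\frac1{u(n)a(n)^p}\sum_{|\kk|=n}N_\bt(\kk/n)\,v(\kk)\longrightarrow\lambda_p(N_\bt).$$
\end{lemma}

\begin{proof}
As $N_\bt$ is bounded and $\lambda_p$-a.e.\ continuous, it suffices to prove this with $N_\bt$ replaced by an arbitrary $F\in C(\Sigma_p)$. By a partition of unity and symmetry, we may assume that $F=0$ on $[s_0\le c]$ for some $c>0$. Uniformly in $cn\le k_0\le n$ we have $v(k_0)/u(n)\sim(k_0/n)^{\g-1}$. So the left side is
$$\int F(s)s_0^{\g-1}\,d\mu_n(s_1)\cdots d\mu_n(s_p)+o(1),\qquad\mu_n:=\frac1{a(n)}\sum_{k=0}^nv(k)\delta_{k/n},$$
where $s_0=1-s_1-\dots-s_p$ and the integrand is $0$ for $s_0\le c$. The integrand is continuous, and $\mu_n\to\mu$ weakly on $[0,1]$ because $\mu_n([0,y])\to y^\g$.
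\end{proof}

\section*{\S3 Kac's formula \& tied down occupation times}

\subsection*{Kac's formula}
Given sets $A\subset\Om$ in $\F$, put
$$h:=\frac{1_A}{m(A)},\qquad\chi:=\frac{1_\Om}{m(\Om)},\qquad\psi_n(t):=\frac1{a(n)}\sum_{0\le j\le nt}\chi\circ T^j,$$
and define functions $K_\kk\ge0$ on $X$ recursively by
$$K_{(k_0)}:=\T^{k_0}h,\qquad K_{(\kk,k)}:=\T^k(\chi K_\kk).$$
Since $\T(F\cdot H\circ T)=H\,\T F$, we have $K_\kk=\T^{|\kk|}\big(h\prod_{i=1}^p\chi\circ T^{k_0+\dots+k_{i-1}}\big)$ a.e. Expanding the product $M_\bt(\psi_n)$ and ordering the indices, we get
\begin{equation}\tag{\texttt{Kac}}\label{Kac}
\T^n(hM_\bt(\psi_n))=\frac1{a(n)^p}\sum_{|\kk|=n}N_\bt(\kk/n)\,K_\kk
\end{equation}
for all $n$, $p$ and $\bt$, off a single null set.

\begin{proof}[Proof of Theorem A(iii)]
By assumption there are sequences $v_\pm\ge0$ with $v_\pm(k)\sim u(k)$ such that $\T^kh$ and $\T^k\chi$ lie between $v_-(k)$ and $v_+(k)$ on $\Om$ for every $k\ge0$. By positivity of $\T$ and induction on $p$,
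$$v_-(\kk)\le K_\kk\le v_+(\kk)\quad\text{on }\Om.$$
Take any points $x_n\in\Om$ outside the exceptional null set. By \eqref{Kac} and Lemma \ref{riem}, the measures $\nu_n(g):=\T^n(hg(\psi_n))(x_n)/u(n)$ satisfy the hypothesis of Lemma \ref{mom}, so $\nu_n(g)\to\E(g(\w))$. As $\|\Psi_{n,\chi}-\psi_n\|_\infty\le\|\chi\|_\infty/a(n)$, Slutsky's lemma lets us replace $\psi_n$ by $\Psi_{n,\chi}=\Psi_{n,1_\Om}/m(\Om)$. Since the $x_n$ were arbitrary, \eqref{U3} follows.
\end{proof}

For the other two parts, the two-sided bound on $K_\kk$ is replaced by an averaged one.

\begin{lemma}\label{prod}
Suppose that $\sup_nV_n1_\Om$ is bounded on $\Om$. Then for a.e.\ $x\in X$ and all $p\ge0$,
\begin{equation}\label{weak}
\frac1{a(n)^{p+1}}\sum_{\kk\in[0,n]^{p+1}}K_\kk(x)\,\delta_{\kk/n}\longrightarrow\mu^{\otimes(p+1)}\quad\text{weakly on }[0,1]^{p+1}.
\end{equation}
If $T$ satisfies \eqref{CRWM}, then also
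\begin{equation}\label{strong}
E_n^{(p)}(x):=\frac1{a(n)^{p+1}}\sum_{\kk\in[0,n]^{p+1}}|K_\kk(x)-u(\kk)|\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
We use the device of Maker \cite{Mak}:
\begin{equation}\label{maker}
\text{if $F_n\to0$ a.e.\ and boundedly on $\Om$, then $V_n(\chi|F_n|)\to0$ a.e.\ on $X$.}
\end{equation}
Indeed, by positivity and \eqref{PDE} the upper limit is at most $m(\chi\sup_{n\ge N}|F_n|)$ for every $N$, and this tends to $0$ as $N\to\infty$.

Fix rationals $s_0,s_1,\ldots\in(0,1]$ and let $Q_n^{(p)}(x)$ be the mass which the measure in \eqref{weak} gives to $\prod_{i=0}^p[0,s_i]$. Then
$$Q_n^{(0)}=\frac1{a(n)}\sum_{k\le ns_0}\T^kh,\qquad Q_n^{(p)}=\frac1{a(n)}\sum_{k\le ns_p}\T^k(\chi Q_n^{(p-1)}).$$
By the hypothesis and induction, $\sup_nQ_n^{(p)}$ is bounded on $\Om$. Also $Q_n^{(p)}\to(s_0\cdots s_p)^\g$ a.e. For $p=0$ this follows from \eqref{PDE}. In the inductive step, \eqref{maker} allows us to replace $Q_n^{(p-1)}$ by its limit, and \eqref{PDE} applies again. This proves \eqref{weak}.

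Taking all $s_i=1$ shows that $\sup_nE_n^{(p)}$ is bounded on $\Om$ too. The identity
$$K_{(\kk,k)}-u(\kk)u(k)=\T^k\big(\chi(K_\kk-u(\kk))\big)+u(\kk)\big(\T^k\chi-u(k)\big)$$
gives
$$E_n^{(p)}\le V_n(\chi E_n^{(p-1)})+\frac C{a(n)}\sum_{k=0}^n|\T^k\chi-u(k)|.$$
Under \eqref{CRWM}, both $E_n^{(0)}$ and the last term tend to $0$ a.e. So \eqref{strong} follows from \eqref{maker} by induction.
\end{proof}

\begin{proof}[Proof of Theorem A(i) \& (ii)]
We may assume that $m(f)=1$ and $|g|\le1$. Let
$$d_k:=\T^k(1_Ag(\Psi_{k,f}))-u(k)m(A)\E(g(\w))\qquad(k\ge1).$$
We must show that, a.e., $\sum_{k\le n}d_k=o(a(n))$ in case (i) and $\sum_{k\le n}|d_k|=o(a(n))$ in case (ii).

\step1{Reductions.}
The function $d_k$ is additive in $A$, and by \eqref{PDE},
$$\varlimsup_{n\to\infty}\frac1{a(n)}\sum_{k\le\delta n}|d_k|\le2\delta^\g m(A)\quad\text{a.e.}\qquad(0<\delta\le1).$$
So it suffices to consider the sums over $I_n:=(\delta n,n]$ for fixed $\delta\in(0,1)$, and we may remove from $A$ a set of arbitrarily small measure.

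For large $C$, the set $\Om:=A\cap[\sup_nV_n1_A\le C]$ fills almost all of $A$, and it satisfies the hypothesis of Lemma \ref{prod}. Define $\chi$ and $\psi_k$ using this $\Om$. Almost everywhere, $S_j(\chi)\to\infty$ and $S_j(f)/S_j(\chi)\to1$ by Hopf's ratio ergodic theorem. Hence
\begin{equation}\label{hopf}
\frac{\|\Psi_{k,f}-\psi_k\|_\infty}{\psi_k(1)}=\max_{j\le k}\frac{|S_j(f)-S_{j+1}(\chi)|}{S_{k+1}(\chi)}\xrightarrow[k\to\infty]{}0\quad\text{a.e.}
\end{equation}
Keeping $\Om$ fixed, we use Egorov's theorem to replace $A$ by a subset of $\Om$ on which \eqref{hopf} is uniform.

\step2{Moments.}
Fix $x$ at which \eqref{Kac} and the conclusions of Lemma \ref{prod} hold. In case (i) let $c_k\equiv1$. In case (ii) let $(c_k)$ be an \emph{arbitrary} sequence in $[1,3]$. Define
$$Z_n:=\sum_{k\in I_n}c_ku(k)\asymp a(n),\qquad\nu_n(\,\cdot\,):=\frac1{Z_n}\sum_{k\in I_n}c_k\T^k(h1_{[\psi_k\in\,\cdot\,]})(x).$$
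By \eqref{Kac},
$$Z_n\,\nu_n(M_\bt)=\sum_{|\kk|\in I_n}\frac{c_{|\kk|}}{a(|\kk|)^p}\,N_\bt(\kk/|\kk|)\,K_\kk(x).$$
We claim that replacing $K_\kk(x)$ by $u(\kk)$ changes this sum by $o(a(n))$. Note that $a(k)\sim(k/n)^\g a(n)$ uniformly in $k\in I_n$. In case (ii) the claim is then immediate from \eqref{strong}. In case (i), \eqref{weak} also holds with $u(\kk)$ in place of $K_\kk(x)$, and we integrate against both sequences of measures the bounded, a.e.\ continuous function
$$1_{[\delta<|s|\le1]}\,|s|^{-p\g}N_\bt(s/|s|).$$

After the replacement, Lemma \ref{riem} evaluates the sum as $Z_n(\lambda_p(N_\bt)+o(1))$. By Lemma \ref{mom}, $\nu_n$ converges weakly to the distribution of $\w$.

\step3{Conclusion.}
The measure $\nu_n$ is the distribution of $(k,y)\mapsto\psi_k(y)$ under the measure $Z_n^{-1}\sum_{k\in I_n}c_k\,\delta_k\otimes(h\pi_{k,x})$ on $I_n\times A$, whose mass tends to $1$. In particular $\psi_k(1)$ is tight. By the uniformity in \eqref{hopf} and Slutsky's lemma, $\Psi_{k,f}$ has the same limit as $\psi_k$. This says that
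$$\sum_{k\in I_n}c_kd_k(x)=o(a(n)),$$
which proves (i). For (ii), apply it with $c_k=2+\operatorname{sgn}d_k(x)$ and with $c_k\equiv2$, and subtract.
\end{proof}

\begin{proof}[Proof of Theorem U given Theorem B]
The functions in Theorem A(i) are dominated by $\|g\|_\infty V_n1_A$. For $A,B\in R(T)$, $V_n1_A$ converges in $L^1(B)$ by \eqref{PDE}, \eqref{RE} and Scheff\'e's lemma. So we may integrate Theorem A(i) over $B$, which gives \eqref{U1}.

Theorems B and A(ii) give \eqref{U2}.

Theorem A(iii) gives \eqref{U3} once \eqref{OSRT} is extended from cylinders to $\Om$ itself. By \eqref{dist}, the series
$$1_\Om=\sum_{b\in\alpha}P1_b=\sum_{b\in\alpha}\T^{\vp(b)}1_b$$
converges uniformly. So, given $\e>0$, every large enough finite $\beta\subset\alpha$ satisfies
$$(1-\e)\T^n1_\Om\le\sum_{b\in\beta}\T^{n+\vp(b)}1_b\le\T^n1_\Om\quad\forall\ n\ge0.$$
The middle term divided by $u(n)$ tends to $\sum_{b\in\beta}m(b)$ uniformly on $\Om$. Now let $\beta\uparrow\alpha$ and $\e\downarrow0$.
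\end{proof}

\section*{\S4 Powers of the resolvent \& rational weak mixing}

In this section we prove Theorem B. Let $T$ be weakly mixing with Gibbs-Markov set $\Om$. Multiplying $m$ by a constant divides $a(n)$ by that constant and does not affect \eqref{CRWM}, so we assume that $m(\Om)=1$.

\subsection*{The renewal resolvent}
Let $L$ be the Banach space of functions $h:\Om\to\mathbb C$ with
$$\|h\|:=\|h\|_1+\Lip(h)<\infty,\qquad\Lip(h):=\sup_{x\ne y}\theta^{-\sigma(x,y)}|h(x)-h(y)|.$$
We have $\sup|h|\le\|h\|$. The unit ball of $L$ is compact in $L^1$: any sequence in it has a subsequence converging at one point of each cylinder, hence everywhere and boundedly.

For $b\in\alpha_k$, $P^k(1_bh)$ is $J_b$ times the composition of $h$ with the inverse of $\tau^k|_b$. This inverse increases $\sigma$ by $k$, and $\sup_b|h|\le m(1_b|h|)/m(b)+\theta^k\Lip(h)$. Thus \eqref{dist} gives the familiar bound (cf.\ \cite{AD})
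$$\|P^k(1_bh)\|\le C\big(\theta^km(b)\Lip(h)+m(1_b|h|)\big).$$
For $|z|\le1$ let $P_zh:=P(z^\vp h)$, so that $P_z^kh=P^k(z^{\vp_k}h)$ with $\vp_k:=\sum_{j<k}\vp\circ\tau^j$. Summing the last bound over $b$, we get
\begin{equation}\label{DF}
\|P_z^kh\|\le C|z|^k\big(\theta^k\|h\|+\|h\|_1\big),\qquad\|P_z-P_{z'}\|\le C\,m(|z^\vp-z'^\vp|).
\end{equation}
In particular $R_z:=(I-P_z)^{-1}=\sum_{k\ge0}P_z^k$ exists on $L$ for $|z|<1$. Counting returns to $\Om$, we have on $\Om$
\begin{equation}\label{ren}
\T^nh=\sum_{k=0}^nP^k(h1_{[\vp_k=n]}),\qquad R_zh=\sum_{n\ge0}z^n\T^nh.
\end{equation}
For $h\in L$ we use these versions of $\T^nh$ on $\Om$. Let $\Pi h:=m(h)1_\Om$.

Estimates like the next one are derived in \cite[\S\S3--4]{MT} by spectral perturbation theory. We argue directly.

\begin{lemma}\label{res}
Write $\zeta=1+it$ with $t\in\mathbb R$. For each $t$, in operator norm,
$$\tfrac1{a(n)}R_{e^{-\zeta/n}}\longrightarrow\Gamma(1+\g)\zeta^{-\g}\,\Pi,$$
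and $\|R_{e^{-\zeta/n}}\|\le Ca(n)|\zeta|^{-\g/2}$ whenever $|t|\le\pi n$.
\end{lemma}

\begin{proof}\
\step1{$R_z$ is bounded outside each neighbourhood of $z=1$, and}
\begin{equation}\label{gap}
\|h-m(h)\|\le C\|(I-P)h\|\quad\forall\ h\in L.
\end{equation}
Suppose that $z_n\to z$ in the closed disc, $\|h_n\|=1$ and $\|(I-P_{z_n})h_n\|\to0$. Both assertions follow by contradiction once we show that $z=1$ and $m(h_n)\not\to0$.

By \eqref{DF}, $\|(I-P_z^k)h_n\|\to0$ for each $k$, so $1\le C\theta^k+C\varliminf\|h_n\|_1$. Taking $k$ large, we see that a subsequence of $(h_n)$ converges in $L^1$ to some $h\in L$ with $h\ne0$ and $P_zh=h$. As $m(z^\vp h\cdot\bar h\circ\tau)=m(P_zh\cdot\bar h)=\|h\|_2^2$,
$$\|h\circ\tau-z^\vp h\|_2^2=\|z^\vp h\|_2^2-\|h\|_2^2\le0.$$
Thus $|z|=1$ and $h\circ\tau=z^\vp h$. Extend $h$ to $X$ by $H(x):=z^{-j}h(T^jx)$, where $j\ge0$ is least with $T^jx\in\Om$. Then $H\circ T=zH$. By weak mixing, $h$ is a non-zero constant and $z=1$.

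\step2{The pole at $z=1$.}
Let $q=q(z):=m(1-z^\vp)$ and $\e=\e(z):=m(|1-z^\vp|)$, the integrals being over $\Om$. Take $F\in L$ with $\|F\|=1$, and put $h:=R_zF$ and $h_0:=h-m(h)$. Since $(I-P)h=F+(P_z-P)h$, \eqref{gap} and \eqref{DF} give $\|h_0\|\le C(1+\e\|R_z\|)$. Since $m(F)=m((1-z^\vp)h)$, we also have
$$qh-m(F)=qh_0-m((1-z^\vp)h_0),$$
which has norm at most $2\e\|h_0\|$. Therefore $\|qR_z-\Pi\|\le C\e(1+\e\|R_z\|)$. Now $\e\to0$ as $z\to1$, and $|q|\,\|R_z\|\le1+\|qR_z-\Pi\|$. It follows that
\begin{equation}\label{pole}
q(z)R_z\to\Pi\quad\text{as $z\to1$ within any set on which $\e/|q|$ is bounded.}
\end{equation}

\step3{Regular variation.}
By \eqref{PDE} there is $x_0\in\Om$ with $U(y):=\sum_{k\le y}\T^k1_\Om(x_0)\sim a(y)$. By \eqref{ren} and dominated convergence,
\begin{equation}\label{abel}
R_{e^{-\zeta/y}}1_\Om(x_0)=\zeta\int_0^\infty e^{-\zeta s}U(ys)\,ds\sim\Gamma(1+\g)\zeta^{-\g}a(y)\qquad(y\to\infty).
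\end{equation}
For $0<z<1$ we have $\e=q$. So \eqref{pole} and \eqref{abel} with $\zeta=1$ give
$$m(1-e^{-\vp/y})\sim\frac1{\Gamma(1+\g)a(y)},\qquad\text{whence}\qquad m([\vp>y])\sim\frac1{\Gamma(1-\g)\Gamma(1+\g)a(y)}$$
by Karamata's Tauberian theorem (\cite[Corollary 8.1.7]{BGT}).

Now let $\Re w>0$ with $y:=1/|w|$ large. The function $1-\Re e^{-\omega}$ is non-negative on the closed right half plane, and has a positive minimum on the part where $1\le|\omega|\le2$. Hence
\begin{align*}
\Re q(e^{-w})&\ge c\,m([y<\vp\le2y])\ge c/a(y),\\
\e(e^{-w})&\le m(\min\{2,\vp/y\})\le3\,m(1-e^{-\vp/y})\le C/a(y).
\end{align*}
So \eqref{pole} holds as $z\to1$ in the whole open disc. Together with \eqref{abel}, this gives the first assertion of the lemma.

It also gives $\|R_{e^{-w}}\|\le Ca(1/|w|)$ for small $w$. By \P1 this bound extends to all $w=\zeta/n$ with $|t|\le\pi n$. Finally, $a(n/|\zeta|)\le Ca(n)|\zeta|^{-\g/2}$ by Potter's bounds.
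\end{proof}

\begin{lemma}[Garsia-Lamperti bound]\label{GL}
If $h\in L$, $h\ge0$ and $m(h)=1$, then $\varliminf_{n}\T^nh/u(n)\ge1$ on $\Om$.
\end{lemma}

\begin{proof}
Fix $x\in\Om$. By \eqref{ren}, $\T^nh(x)/u(n)$ is the total mass of the positive measure
$$\rho_n:=\frac1{u(n)}\sum_{k=0}^nP^k(h1_{[\vp_k=n]})(x)\,\delta_{k/a(n)}.$$
Since $R_z^{p+1}=\sum_k\binom{k+p}pP_z^k$, the coefficient of $z^n$ in $R_z^{p+1}h$ is $\sum_k\binom{k+p}pP^k(h1_{[\vp_k=n]})$. Cauchy's formula on $|z|=e^{-1/n}$ and the identity $nu(n)=\g a(n)$ therefore give
$$Y_p(n):=\int\prod_{j=1}^p\Big(y+\frac j{a(n)}\Big)d\rho_n(y)=\frac{p!}{2\pi\g}\int_{-\pi n}^{\pi n}e^\zeta\Big(\frac{R_{e^{-\zeta/n}}}{a(n)}\Big)^{p+1}h(x)\,dt,$$
where $\zeta=1+it$. Fix an integer $r>2/\g$. For $p\ge r-1$, Lemma \ref{res} and dominated convergence give
$$Y_p(n)\longrightarrow\frac{p!\,\Gamma(1+\g)^{p+1}}{2\pi\g}\int_{\mathbb R}e^\zeta\zeta^{-(p+1)\g}dt=\E(W^p).$$
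Here we used \eqref{W} and Laplace's formula $\frac1{2\pi}\int_{\mathbb R}e^\zeta\zeta^{-s}dt=1/\Gamma(s)$ $(s>1)$.

Telescoping the product shows that $0\le Y_p(n)-\int y^pd\rho_n\le p^2Y_{p-1}(n)/a(n)$. Thus $\int y^pd\rho_n\to\E(W^p)$ for all $p\ge r$. In other words, \emph{all} moments of $y^rd\rho_n(y)$ converge to those of $y^r\,\mathbb P(W\in dy)$. As $\E(e^W)<\infty$, these measures converge weakly. Testing against $\min\{N,y^{-r}\}$, we get
$$\varliminf_{n\to\infty}\rho_n([0,\infty))\ge\E(\min\{NW^r,1\})\xrightarrow[N\to\infty]{}1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $h$ be as in Lemma \ref{GL}, extended by $0$ to $X$, and let $\ell:=\varliminf_n\T^nh/u(n)$. By \eqref{PDE}, $\ell\le1$ a.e., and so $\ell=1$ a.e.\ on $\Om$.

We claim that $\ell=1$ a.e.\ on $X$. By \eqref{PDE}, a function $F\ge0$ vanishes a.e.\ if $\sum_k\T^kF<\infty$ on a set of positive measure. By Fatou's lemma $\T\ell\le\ell$, and taking $F=\ell-\T\ell$ shows that $\T\ell=\ell$. Then $F=1-\ell$ is $\T$-invariant and vanishes on $\Om$, which proves the claim.

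Thus the negative part of $\T^kh-u(k)$ is $o(u(k))$ a.e., while $\sum_{k\le n}(\T^kh-u(k))=o(a(n))$ by \eqref{PDE}. Since $|y|=y+2y^-$, $h$ belongs to the linear space
$$\mathcal H:=\Big\{F\in L^1(m):\ \sum_{k\le n}|\T^kF-u(k)m(F)|=o(a(n))\ \text{a.e.}\Big\}.$$
By \eqref{PDE}, for any $F\in L^1(m)$ the sum here is a.e.\ at most $(2\|F\|_1+o(1))a(n)$. So $\mathcal H$ is closed in $L^1(m)$. It contains the indicators of cylinders, hence all of $L^1(\Om)$.

Since $u(k+1)\sim u(k)$, $\T F\in\mathcal H$ implies $F\in\mathcal H$. If $F\in L^1(m)$ is supported on $T^{-j}\Om$, then $\T^jF\in L^1(\Om)$, and so $F\in\mathcal H$. The sets $T^{-j}\Om$ cover $X$ modulo $m$, whence $\mathcal H=L^1(m)$. This proves Theorem B, and with it Theorem U.
\end{proof}

\end{document}
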